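\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dl}{\Delta}
\newcommand{\ga}{\Gamma}
\newcommand{\sus}{\subseteq}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\gS}{\mathcal{S}}
\newcommand{\gE}{\mathcal{E}}
\newcommand{\gF}{\mathcal{F}}
\newcommand{\gN}{\mathcal{N}}
\newcommand{\pnm}{{\bf P}^{n-1}}
\newcommand{\bb}{{\bf b}}

\begin{document}

\title[Syzygy sheaves by attaching cells]
{Syzygy sheaves of simplicial complexes by attaching cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

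\begin{abstract}
The BGG-correspondence associates a coherent sheaf on $\pnm$ to a simplicial
complex $\dl$ on $[n]$ with Cohen-Macaulay Alexander dual $\dl^*$.
G.~Fl{\o}ystad showed that, skeleta of the simplex aside, this is an $a$'th
syzygy sheaf exactly when $\dl^*$ is $(a+1)$-Cohen-Macaulay.

We give a short elementary proof. The resolution is constructed by attaching
cells to the chain complex of $\dl^*$, and the converse follows by restricting
to coordinate subspaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\dl$ be a simplicial complex on $\{1,\ldots,n\}$. Its faces span a
subcomplex of the Koszul complex on $\pnm$, and this is the complex of sheaves
$\tL(\dl)$ given by the BGG-correspondence. When the Alexander dual $\dl^*$ is
Cohen-Macaulay, the cohomology of $\tL(\dl)$ reduces to a single sheaf
$\gS(\dl)$, \cite{FV}. The main theorem of G.~Fl{\o}ystad's paper \cite{F1}
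says that $\gS(\dl)$ is an $a$'th syzygy sheaf iff $\dl^*$ is
$(a+1)$-Cohen-Macaulay in the sense of K.~Baclawski \cite{Ba}, with a
convention for the skeleta of the simplex.

The proof in \cite{F1} characterizes syzygy sheaves by the codimensions of
their $\mathcal{E}xt$-sheaves, computes the supports of these sheaves, and then
converts the resulting vanishing conditions into Baclawski's definition. The
theorem is restated for modules in \cite{F2} and carried over to cell complexes
in \cite{F3}. The shortest proof known to us is that of K.~Yanagawa
\cite[Thm.~2.5]{Ya}, for squarefree modules. It passes from the Betti numbers
of a module to those of its canonical module, then to Serre's condition for the
Alexander dual of the latter, and ends by citing the Auslander-Bridger theorem
that this condition characterizes syzygies, \cite[Thm.~3.8]{EG}.

The proof given here needs no $\mathrm{Ext}$, depth, Betti numbers or canonical
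modules, and no criterion for being a syzygy. We attach cells to $\dl^*$ to
kill the top homology of all its restrictions. One exact sequence shows that
this raises the dimension by one and lowers the Cohen-Macaulay connectivity by
at most one. After $a$ rounds, the new cells are bases for the $a$ free modules
which exhibit $\gS(\dl)$ as an $a$'th syzygy. For the converse we restrict to a
coordinate subspace, where the multigraded parts of the complex are the cochain
complexes occurring in Baclawski's definition. Besides long exact sequences and
sheafification, the only tools are the Koszul complex and the fact that
$\mathrm{Tor}$ may be computed by resolving either argument.

\medskip

Several ingredients have predecessors. Labelled complexes and their free
complexes come from \cite{BS} and \cite{Mi}. The exact sequence for deleting a
vertex is also the basic combinatorial tool of \cite{F1}. Our computation of
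multigraded parts is a variant of those in \cite[Sec.~1]{F2} and of T.~Ekedahl
in \cite[Prop.~3.4]{F1}. Attaching cells is a concrete form of the classical
device of resolving the dual of a module and dualizing back, \cite{AB}, which
also appears in \cite[Prop.~2.2]{F1}. The surjectivity by which we prove
exactness is a known property of doubly Cohen-Macaulay complexes, see
\cite[Props.~2.5 and~2.8]{AW}. Our contribution is Lemma \ref{attach}, which
turns this surjectivity into an induction, and the resulting proof. No result
of these papers is assumed.

Section 1 treats labelled complexes and the attaching of cells, and Section 2
relates them to the BGG-correspondence. In Section 3 we prove the main theorem,
Theorem \ref{main}, and then the homological criteria in which \cite{F1} also
expresses it. Section 4 poses a problem.

\section{Simplicial complexes and labelled complexes}

\subsection{Notions}
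We fix a field $k$ and write $[n]=\{1,\ldots,n\}$, where $n\geq 1$. Throughout,
$\dl$ is a simplicial complex on $[n]$ other than the full simplex (for which
$\tL(\dl)$ is exact and $\dl^*$ has no faces). Its {\it Alexander dual} is
\[ \ga=\dl^*=\{F\sus[n] \mid F^c\notin\dl\}, \qquad F^c=[n]\setminus F. \]
Let $c$ be the largest integer such that all $c$-subsets of $[n]$ are faces of
$\dl$, with $c=-1$ if $\dl=\emptyset$. Let $d-1$ be the dimension of $\ga$. (Our
$d$ is the $d^*$ of \cite{F1}.) A smallest non-face of $\dl$ has $c+1$
elements, so
\[ n=d+c+1. \]

We write $\ga_B$ for the restriction of $\ga$ to $B$, and $\ga_{-R}$ for
$\ga_{R^c}$. The complex $\ga$ is {\it Cohen-Macaulay} if
$\tH_p(\lk_\ga A)=0$ whenever $p+|A|\leq d-2$, homology being taken over $k$.
It is {\it $(a+1)$-Cohen-Macaulay} if $\ga_{-R}$ is Cohen-Macaulay of dimension
$d-1$ for all $R \sus [n]$ with $|R|\leq a$. We abbreviate $A\cup\{v\}$ and
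$B\setminus\{v\}$ to $A+v$ and $B-v$.

\subsection{Labelled complexes}
A {\it labelled complex} is a chain complex $(C,\partial)$ of vector spaces
over $k$ with a finite homogeneous basis, whose elements are called
{\it cells}. Each cell $\sigma$ has a {\it label} $\lambda(\sigma)\sus[n]$, and
the cells occurring in $\partial\sigma$ must have labels contained in
$\lambda(\sigma)$.

For $A\sus B\sus[n]$, take the subcomplex spanned by the cells with label
contained in $B$, and divide by the subcomplex spanned by those among them
whose label does not contain $A$. The quotient $C[A,B]$ has as basis the cells
with $A\sus\lambda(\sigma)\sus B$. Denote its homology by $H_j[A,B]$. For $v$
in $B\setminus A$, the cells whose label avoids $v$ span the subcomplex
$C[A,B-v]$, with quotient $C[A+v,B]$. So there is an exact sequence
\begin{equation}\label{les}
\begin{split}
H_j[A,B-v]\to H_j[A,B]&\to H_j[A+v,B]\\
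&\to H_{j-1}[A,B-v]\to H_{j-1}[A,B].
\end{split}
\end{equation}

\begin{definition}
A labelled complex has {\it type $(d,a)$} if it has no cells of degree $>d$,
and $H_j[A,B]=0$ for all $j<d$ and all $A\sus B$ with $|B|\geq n-a$.
\end{definition}

The augmented chain complex $C(\ga)$ is a labelled complex. A face $F$ is a
cell of degree $|F|$ with label $F$, and
\[ \partial F=\sum_{i\in F}(-1)^{\alpha(i,F)}(F-i), \qquad
\alpha(i,F)=\#\{l\in F\mid l<i\}. \]
Here $C[A,B]$ is the augmented chain complex of the link of $A$ in $\ga_B$, up
to a shift and signs of basis elements. Thus
$H_j[A,B]\cong\tH_{j-|A|-1}(\lk_{\ga_B}A)$. Hence $\ga_B$ is Cohen-Macaulay of
dimension $d-1$ iff $H_j[A,B]=0$ for all $j<d$ and $A\sus B$. (The vanishing
does force the dimension, since a facet $A$ of $\ga_B$ has $H_{|A|}[A,B]=k$.)
In other words,
\begin{equation}\label{type}
\ga \text{ is $(a+1)$-Cohen-Macaulay} \iff C(\ga) \text{ has type } (d,a).
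\end{equation}

\subsection{Attaching cells}
The following is the key step.

\begin{lemma}\label{attach}
A labelled complex $C$ of type $(d,a)$ with $a\geq1$ can be extended to one of
type $(d+1,a-1)$ by adding cells of degree $d+1$.
\end{lemma}

\begin{proof}
For each $B\sus[n]$ choose a basis for the $d$-cycles of $C[\emptyset,B]$. For
each $z$ in this basis add a cell of degree $d+1$ with label $B$ and boundary
$z$. In the extended complex the groups $H_j[A,B]$ with $j<d$ are unchanged,
and $H_d[\emptyset,B]=0$ for every $B$.

Let $|B|\geq n-a+1$. For $v$ in $B\setminus A$ we have $H_{d-1}[A,B-v]=0$, so
by (\ref{les}) the map $H_d[A,B]\to H_d[A+v,B]$ is surjective. By induction on
$|A|$ we get $H_d[A,B]=0$ for all $A\sus B$.
\end{proof}

\section{The BGG-correspondence}

Let $S=k[x_1,\ldots,x_n]$, and write $x^F=\prod_{i\in F}x_i$ and
$S_B=S/(x_i\mid i\notin B)$. A tilde denotes sheafification on $\pnm$.

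\subsection{The free complex of a labelled complex}
Given a labelled complex $C$, let $Q^j(C)$ be the free $S$-module with a
generator $\sigma^*$ for each cell $\sigma$ of degree $j$. The multidegree of
$\sigma^*$ is the indicator vector of $\lambda(\sigma)^c$. If $[\tau:\sigma]$
is the coefficient of $\sigma$ in $\partial\tau$, then
\[ \sigma^*\mapsto\sum_\tau\,[\tau:\sigma]\,
x^{\lambda(\tau)\setminus\lambda(\sigma)}\,\tau^* \]
makes $Q(C)$ a cochain complex of ${\bf N}^n$-graded modules.

\begin{lemma}\label{strand}
Let $A\sus B \sus [n]$, and let $\bb$ in ${\bf N}^n$ have $b_i=0$ for $i\in A$,
$b_i\geq1$ for $i\in B\setminus A$, and $b_i=1$ for $i\notin B$. Then the part
of multidegree $\bb$ in $Q(C)\otimes_S S_B$ is the $k$-dual of $C[A,B]$.
\end{lemma}

\begin{proof}
This part has a basis of elements $m\sigma^*$ with $m$ a monomial in $S_B$. The
exponent of $x_i$ in $m$ must be $b_i$ if $i\in\lambda(\sigma)$, and $b_i-1$
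otherwise. These exponents are all non-negative iff $A\sus\lambda(\sigma)$, and
they vanish outside $B$ iff $\lambda(\sigma)\sus B$. So there is one basis
element for each cell of $C[A,B]$, and the differential has matrix
$([\tau:\sigma])$.
\end{proof}

\subsection{The sheaves of a simplicial complex}
Let $K$ be the Koszul complex of $x_1,\ldots,x_n$. It has a generator $u_G$ in
cohomological degree $-|G|$ for each $G\sus[n]$, and differential
$u_G\mapsto\sum_{i\in G}(-1)^{\alpha(i,G)}x_iu_{G-i}$. The BGG-correspondence
assigns to $\dl$ the subcomplex $L(\dl)$ generated by the $u_G$ with $G\in\dl$.
We put $\gS(\dl)=H^{-c}\tL(\dl)$.

Write $Q=Q(C(\ga))$. The quotient $K/L(\dl)$ has as basis the $u_{F^c}$ with
$F\in\ga$. Since $\alpha(i,F)+\alpha(i,F^c)=i-1$, the map
$u_{F^c}\mapsto\prod_{i\in F}(-1)^{i-1}\cdot F^*$ identifies it with $Q$, degree
$j-n$ corresponding to degree $j$. As $\tilde{K}$ is exact and $n-1=d+c$, we
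get
\begin{equation}\label{bgg}
H^j\tQ\cong H^{j-d-c}\tL(\dl), \qquad\text{in particular}\quad
H^d\tQ\cong\gS(\dl).
\end{equation}
Note that $Q$ lives in degrees $0,\ldots,d$.

\section{Syzygy sheaves and $(a+1)$-Cohen-Macaulay complexes}

\subsection{The main theorem}
For $a\geq1$, a coherent sheaf $\gF$ is an {\it $a$'th syzygy sheaf} if there
is an exact sequence $0\to\gF\to\gE^1\to\cdots\to\gE^a$ with the $\gE^i$
locally free of finite rank. Equivalently, $\gF$ is the $a$'th syzygy in a
locally free resolution of some coherent sheaf. Every coherent sheaf is a
$0$'th syzygy sheaf.

\begin{theorem}[\cite{F1}]\label{main}
For $0\leq a\leq c+1$ the following are equivalent.

a) $\dl^*$ is $(a+1)$-Cohen-Macaulay.

b) $\tL(\dl)$ has no cohomology outside degree $-c$, and $\gS(\dl)$ is an
$a$'th syzygy sheaf.

\noindent For $a\geq c+1$, condition b) holds iff $\dl$ is the
$(c-1)$-skeleton of the simplex on $[n]$.
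\end{theorem}

\begin{proof}
Assume a). By (\ref{type}) and $a$ applications of Lemma \ref{attach}, we may
extend $C(\ga)$ to a labelled complex $C'$ of type $(d+a,0)$ by adding cells of
degrees $d+1,\ldots,d+a$. Lemma \ref{strand} with $B=[n]$ covers every
multidegree in ${\bf N}^n$, so $Q(C')$ is exact in degrees $<d+a$. In degrees
$\leq d$ it coincides with $Q$. Hence $Q$ is exact in degrees $<d$, and for
$a\geq1$ the sequence
\[ 0\to H^dQ\to Q^{d+1}(C')\to\cdots\to Q^{d+a}(C') \]
is exact. Sheafifying and using (\ref{bgg}) we get b).

\medskip

Assume b). By (\ref{bgg}) we may splice $\tQ$ with the sequence exhibiting
$\gS(\dl)$ as a syzygy. This gives a locally free resolution
\[ 0\to\tQ^0\to\cdots\to\tQ^d\to\gE^1\to\cdots\to\gE^a \]
of some sheaf $\gN$, in which the $\tQ^j$ with $j<d$ sit in homological degrees
$>a$. Let $|B|\geq n-a$. Then $S_B$ has a Koszul resolution of length $\leq a$,
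so $\mathcal{T}or_i(\gN,\tilde{S}_B)=0$ for $i>a$. Thus for $j<d$ the finitely
generated module $H^j(Q\otimes_S S_B)$ sheafifies to zero, and so it vanishes
in large degrees.

If $A\subsetneq B$, then $\bb$ in Lemma \ref{strand} may be taken of
arbitrarily large degree, and we get $H_j[A,B]=0$ for $j<d$. If $A=B$ this
holds as well, since $C(\ga)[B,B]$ is concentrated in degree
$|B|\geq n-a\geq d$. So a) follows from (\ref{type}).

\medskip

Finally let $a\geq c+1$. If b) holds for $a$, it holds for $c+1=n-d$. By a) the
restriction of $\ga$ to any $d$-set then has dimension $d-1$. So all $d$-sets
are faces of $\ga$, which means that no $(c+1)$-set is a face of $\dl$.
Conversely, if $\dl$ is the $(c-1)$-skeleton, then $\tL(\dl)$ is a truncation
of the locally split exact complex $\tilde{K}$. Its only cohomology $\gS(\dl)$
is locally free, and so is an $a$'th syzygy sheaf for every $a$.
\end{proof}

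\begin{remark}
In \cite{F1} the complex $\dl$ is called $a+1$-CLeray if $\dl^*$ is
Cohen-Macaulay and $\gS(\dl)$ is an $a$'th syzygy sheaf, except that the
$(c-1)$-skeleton is admitted only for $a\leq c+1$. By the theorem, including
its case $a=0$, this says precisely that $a\leq c+1$ and that the equivalent
conditions a) and b) hold.
\end{remark}

\begin{example}
Let $\ga$ be a polygon on $n\geq3$ vertices, so $d=2$ and we may take $a=1$.
The only restriction containing a nonzero cycle of edges is $\ga$ itself. So we
attach a single cell, the interior of the polygon. The resulting embedding
$H^2Q\to S$ sends the class of $F^*$ to $\pm x^{F^c}$ for each edge $F$, and its
image is the Stanley-Reisner ideal of $\dl$.
\end{example}

\subsection{Homological criteria}
The theorem also appears in \cite{F1} with a) replaced by one of the conditions
below, see Theorems 5.5, 5.1 and 4.1 there. (Theorem 4.6 there is the Alexander
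dual wording of b).) These conditions play no part in the proof above, and
their equivalence comes from the same sequence (\ref{les}).

\begin{proposition}
For $0\leq a\leq c+1$ the following are equivalent.

a) $\ga$ is $(a+1)$-Cohen-Macaulay.

b) $\ga_{-R}$ is Cohen-Macaulay of dimension $d-1$ whenever $|R|=a$.

c) $\tH_p(\ga_{-R})=0$ whenever $p+|R|=d+a-2$ and $p\leq d-2$.

d) $\tH_{c-a}(\lk_\dl R)=0$ whenever $|R|\geq a$.
\end{proposition}

\begin{proof}
Put $e=c+2-a$, so that $e\geq1$ and $(n-a)-e=d-1$. In terms of $C(\ga)$ and
$B=R^c$, condition c) says that $H_{|B|-e}[\emptyset,B]=0$ for $|B|\leq n-a$.
Clearly a) implies b).

Assume b). We get c) by showing that $H_j[A,B]=0$ when $j\leq|B|-e$ and
$|B|\leq n-a$. For $|B|=n-a$ this is b). It follows for smaller sets by
descending induction, since in (\ref{les}) the group $H_{j-1}[A,B-v]$ lies
between $H_j[A+v,B]$ and $H_{j-1}[A,B]$.

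Assume c). We show that $H_j[A,B]=0$ when $j\leq|B|-e$ and $j<d$. This gives
a), since for $|B|\geq n-a$ the second inequality implies the first. For
$j=|B|-e$ use induction on $|A|$: the case $A=\emptyset$ is c), and
$H_j[A+v,B]$ lies between $H_j[A,B]$ and $H_{j-1}[A,B-v]$. For $j<|B|-e$ use
induction on $|B\setminus A|$: the complex $C(\ga)[B,B]$ is zero in degree $j$,
and if $A\neq B$ then $H_j[A,B]$ lies between $H_j[A,B-v]$ and $H_j[A+v,B]$.

The equivalence of c) and d) is Alexander duality. Let $B=R^c$ be non-empty. A
subset $G$ of $B$ is a non-face of $\lk_\dl R$ iff $B\setminus G$ is in $\ga$.
So the exact augmented chain complex of the simplex on $B$, divided by that of
$\lk_\dl R$, is the dual of $C(\ga)[\emptyset,B]$, with the same change of
signs as in Section 2. Hence $H_{|B|-e}[\emptyset,B]$ is dual to
$\tH_{e-2}(\lk_\dl R)$, and $e-2=c-a$. If $B$ is empty, both groups are zero.
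\end{proof}

\section{A problem}

The codimension $a$ skeleton of a Cohen-Macaulay regular cell complex with the
intersection property is $(a+1)$-Cohen-Macaulay, \cite[Cor.~2.7]{F3}. Lemma
\ref{attach} is a converse at the level of chain complexes, but the cells it
attaches are purely algebraic.

\begin{problem}
Which $(a+1)$-Cohen-Macaulay simplicial complexes are codimension $a$ skeleta
of Cohen-Macaulay regular cell complexes with the intersection property?
\end{problem}

For $a=1$ the boundaries of simplicial polytopes are examples.

\end{document}
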